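# The parameterized approximation threshold of Rectangle Stabbing is 3/2, and (d+1)/2 in dimension d

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best approximation ratio achievable in FPT time for stabbing axis-parallel boxes in $\mathbb R^d$ by axis-orthogonal hyperplanes, parameterized by the solution size. For every $d\ge2$ the ratio $(d+1)/2$ is achievable, and every smaller ratio is W[1]-hard. For Rectangle Stabbing the threshold is therefore exactly $3/2$. This answers a question of Chu et al., who placed it between $5/4$ and $7/4$. The algorithm applies to every Hitting Set instance whose sets are unions of at most $d$ intervals.

## 1. Introduction

In **$d$-Box Stabbing** we are given axis-parallel boxes in $\mathbb R^d$ and a finite set of candidate hyperplanes, each orthogonal to a coordinate axis. We must choose as few candidates as possible so that every box meets a chosen one. The case $d=2$ is **Rectangle Stabbing**. In the *unrestricted* version all axis-orthogonal hyperplanes are allowed. That version is a special case, since hyperplanes through facets of the boxes suffice.

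An *FPT $c$-approximation* takes an instance $I$ and an integer $k$ and runs in time $f(k)|I|^{O(1)}$ for a computable $f$. It either finds a solution of size at most $ck$ or correctly reports that there is none of size at most $k$.

### Previous results

Gaur, Ibaraki and Krishnamurti [2] gave a polynomial-time 2-approximation for Rectangle Stabbing. It extends to ratio $d$ in dimension $d$, which matches the integrality gap [3]. Elbassioni, Gajjala and Ray [4], using the recent Unique Games theorem, showed that ratio $d-\varepsilon$ is NP-hard.

The exact problem is W[1]-hard already in the plane [5, 6]. Chu et al. [1] gave an FPT $7/4$-approximation for $d=2$, with $f(k)=k^{O(k)}$. They also ruled out ratio $5/4-\varepsilon$ unless FPT = W[1], and they asked for the exact threshold. To my knowledge these are the best known bounds, and no FPT ratio below $d$ has been published for $d\ge3$.

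### New results

**Theorem 1.** Let $d\ge2$ and $k\ge1$, and let $\mathcal F$ be a family of subsets of $[n]$, each a union of at most $d$ intervals. In deterministic time
$$\exp\big(d\,(2k)^{O(k)}\big)\cdot(n+|\mathcal F|)^{O(1)}$$
one can either find a hitting set of size at most $\frac{d+1}{2}k$ or correctly report that there is none of size at most $k$.

Theorem 1 applies to $d$-Box Stabbing: order the candidates first by direction and then by coordinate.

**Theorem 2.** Fix $d\ge2$ and $\varepsilon>0$. It is W[1]-hard, with parameter $K$, to distinguish instances of $d$-Box Stabbing with optimum at most $K$ from instances with optimum greater than $(\frac{d+1}{2}-\varepsilon)K$. This holds also in the unrestricted version with full-dimensional boxes.

Thus, if FPT ≠ W[1], **$d$-Box Stabbing has an FPT $c$-approximation if and only if $c\ge(d+1)/2$.**

The proofs are self-contained apart from Ramsey's theorem and the W[1]-hardness of Multicolored Clique [10]. The dependence on $k$ in Theorem 1 is doubly exponential, and so is worse than that of the $7/4$-approximation in [1].

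### Ideas and credits

The algorithm finds many disjoint solutions of a weak relaxation, a form of bounds consistency from constraint programming. Ramsey's theorem selects $d+1$ of them that interleave regularly. We merge these and keep every second point.

The hardness proof has two independent ingredients. The first is a lemma on covering a cycle by arcs (Section 3), which produces the constant $(d+1)/2$. The second is a gap-creating lemma (Section 4).

Several ideas come from earlier work.

- Encoding a value by its position in repeated strips appears in [1, 6].
- Creating a gap with variables indexed by linear combinations is due to Lin [7].
- Encoding vertices so that sparse combinations decode uniquely is due to Chen, Feng, Laekhanukit and Liu [8].
- Defeating several assignments at once is in the spirit of Baby PIH [9].

Throughout, an interval is a set of consecutive integers. For intervals, $I<J$ means $\max I<\min J$.

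## 2. The algorithm

A *frame* is a tuple $Q=(Q_1,\dots,Q_k)$ of nonempty intervals of $[n]$, which may overlap. It *contains a solution* if there are $x_i\in Q_i$ such that $\{x_1,\dots,x_k\}$ hits $\mathcal F$. It is *consistent* if every $S\in\mathcal F$

- meets $Q_i$ for at least two indices $i$, or
- contains both endpoints of some $Q_i$.

**Lemma 3.** Given a frame $Q$, in polynomial time one can either find a consistent frame $Q'$ with $Q_i'\subseteq Q_i$ for all $i$, or correctly conclude that $Q$ contains no solution.

*Proof.* Suppose $S$ violates consistency. If $S$ meets no $Q_i$, then $Q$ contains no solution. Otherwise $S$ meets exactly one $Q_i$. Replace $Q_i$ by the smallest interval containing $S\cap Q_i$. This strictly shrinks $Q_i$ and loses no solution. There are at most $kn$ such steps. ∎

### 2.1 Finding many frames

**Lemma 4.** Let $r\ge1$ and $m=2^kr$. In time $(1+2m\lceil\log_2n\rceil)^k\cdot(m+n+|\mathcal F|)^{O(1)}$ one can either conclude that there is no hitting set of size at most $k$, or find consistent frames $Q^1,\dots,Q^r$ with the following property. For each $i$, the intervals $Q_i^1,\dots,Q_i^r$ are all singletons or are pairwise disjoint.

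*Proof.* We define a recursive procedure $\mathrm{Build}(I_1,\dots,I_i)$ that returns a rooted tree or fails. For $i=k$ it applies Lemma 3, and either fails or returns a leaf holding the consistent frame.

For $i<k$, call an interval $J$ *alive* if $\mathrm{Build}(I_1,\dots,I_i,J)$ succeeds. Start with the list consisting of $[n]$, and repeat the following steps.

1. Delete the intervals that are not alive. If none remain, fail.
2. If the list contains a singleton, return a node with one child, the tree for that singleton.
3. If the list has at least $m$ intervals, return a node whose children are the trees for $m$ of them.
4. Otherwise split every interval in the list into two halves.

This makes at most $1+2m\lceil\log_2n\rceil$ recursive calls. By downward induction on $i$, the procedure succeeds whenever $(I_1,\dots,I_i,[n],\dots,[n])$ contains a solution $x$, because the listed interval containing $x_{i+1}$ is always alive. So if $\mathrm{Build}()$ fails, there is no hitting set of size at most $k$.

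Otherwise put $m$ tokens at the root and move them down one level at a time. At each level, keep at least half of the tokens, so that the kept tokens are all at nodes made in step 2 or all at nodes made in step 3. In the first case, move each token to its only child.

In the second case there are at most $m$ tokens, and each has $m$ disjoint intervals to choose from, numbered from left to right. For $s=1,2,\dots$, take the unmoved token whose $s$-th interval ends first, and move it to that child. The $(s+1)$-st interval of each remaining token starts after the chosen interval ends. Hence the chosen intervals are pairwise disjoint.

At least $r$ tokens reach leaves. The frames at those leaves have the required property. ∎

### 2.2 Making the frames interleave regularly

Put $p=d+1\ge3$, $c=(2k)^{2k}$ and $r=c^{c(2p+1)}$.

**Lemma 5.** From the $r$ frames of Lemma 4 one can select frames $Q^1,\dots,Q^p$, in time polynomial in $r$ and $n$, and partition $[k]$ into *fixed* indices and *classes* so that the following hold.

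1. If $i$ is fixed, then $Q_i^t$ is the same singleton for all $t$.
2. For a class $C$, let the *piece* $J_C^t$ be the smallest interval containing all $Q_i^t$ with $i\in C$. Either $J_C^1<\dots<J_C^p$ (the class is *increasing*) or $J_C^p<\dots<J_C^1$ (the class is *decreasing*).
3. For any two classes, all pieces of one lie to the left of all pieces of the other.

*Proof.* Write $x_i^t=\min Q_i^t$. Color each pair $t<u$ by the weak order of the $2k$ numbers $x_1^t,\dots,x_k^t,x_1^u,\dots,x_k^u$. There are at most $c$ colors. The usual greedy proof of Ramsey's theorem finds $2p+1$ frames all of whose pairs have the same color. Renumber them $1,\dots,2p+1$.

For each $i$, the sequence $(x_i^t)_t$ is constant or strictly monotone. If it is constant, the intervals $Q_i^t$ are identical singletons, and we call $i$ fixed. Otherwise they are pairwise disjoint, so for even $t$ the interval $Q_i^t$ lies strictly between $x_i^{t-1}$ and $x_i^{t+1}$.

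Let $i,j$ be non-fixed. We have $x_i^t\ne x_j^u$ for $t\neq u$. Indeed, equality for $t<u$ would give $x_i^1=x_j^3=x_i^2$, and the case $t>u$ is symmetric. Up to exchanging $i$ and $j$, there are therefore three possibilities for the comparisons with $t\ne u$.

- (a) Always $x_i^t<x_j^u$. Then $Q_i^t<Q_j^u$ for all even $t,u$, including $t=u$.
- (b) $x_i^t<x_j^u$ exactly when $t<u$. Then both sequences increase, and $Q_i^t<Q_j^u$ and $Q_j^t<Q_i^u$ for all even $t<u$.
- (c) $x_i^t<x_j^u$ exactly when $t>u$. Then both sequences decrease, and $Q_i^t<Q_j^u$ and $Q_j^t<Q_i^u$ for all even $t>u$.

In each case the assertion about intervals follows from $\max Q_i^t<\max(x_i^{t-1},x_i^{t+1})$ and the same bound for $j$.

Keep the $p$ even-numbered frames and renumber them $1,\dots,p$. Write $i\sim j$ in cases (b) and (c). Let the *span* of $i$ be the smallest interval containing $Q_i^1,\dots,Q_i^p$. In case (a) the spans of $i$ and $j$ are disjoint. If $i\sim j$, the span of $i$ contains $Q_j^2$. So $i\sim j\sim l$ implies that the spans of $i$ and $l$ meet, and hence that $i\sim l$.

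Take the equivalence classes of $\sim$. Property 2 follows from (b) and (c). The union of the spans in a class is an interval, and these intervals are disjoint for different classes. This gives property 3. ∎

### 2.3 Rounding

Give the piece $J_C^t$ the *label* $t$, read modulo $p$. Place *marks* on it as follows.

- If $|C|=1$ and $C$ is increasing, mark its left endpoint.
- If $|C|=1$ and $C$ is decreasing, mark its right endpoint.
- If $|C|\ge2$, mark both endpoints. These count as two marks even if they coincide.

List all marks from left to right. Let $X$ consist of the second, fourth, sixth, … marks, together with the points of the fixed indices. If there are $k_0$ fixed indices, then
$$|X|\le k_0+\frac{p(k-k_0)}2\le\frac{d+1}2\,k.$$

**Lemma 6.** For every interval $I$ disjoint from $X$ there is a label $t$ such that all pieces meeting $I$ have label $t$, with at most one exception. An exceptional piece has label $t-1$, belongs to a class of size one, and has an endpoint in $X$.

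*Proof.* Consider two consecutive pieces in the left-to-right order. If their classes have opposite directions, their labels are equal. If both are increasing, their labels are $t-1,t$ for some $t$. If both are decreasing, their labels are $t,t-1$.

We may assume that $I$ meets two consecutive pieces $J<J'$ with different labels. Suppose both are increasing, with labels $t-1,t$. The decreasing case is the mirror image.

The interval $I$ contains $\max J$ and $\min J'$. The latter is the first mark of $J'$. It is not in $X$, so its neighbors in the list of marks are in $X$, and hence outside $I$.

The preceding mark belongs to $J$ and cannot be $\max J$. So $J$ belongs to a class of size one, $\min J\in X$, and $I$ meets no piece to the left of $J$.

Suppose $I$ also meets the piece $J''$ following $J'$. Then $I$ contains $\max J'$ and $\min J''$, so the next mark is at neither of these points. Hence $J''$ has a single mark, at its right end, and this mark is in $X$. Thus $J''$ is decreasing, it has the same label as $J'$, and $I$ meets no later piece. ∎

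*Proof of Theorem 1.* Suppose $S\in\mathcal F$ is disjoint from $X$. Write $S$ as a union of at most $d$ intervals, and give each the label supplied by Lemma 6. Let $n_t$ be the number of intervals with label $t$.

Suppose $n_t=0$ and $n_{t+1}\le1$. Since $S$ avoids the fixed points, it meets $Q_i^t$ for at most one $i$. If it meets one, that interval has an endpoint in $X$, and so outside $S$. This contradicts the consistency of $Q^t$.

Therefore $n_t=0$ implies $n_{t+1}\ge2$. It follows that $\sum_tn_t\ge p=d+1$, a contradiction. So $X$ is a hitting set.

The running time follows from Lemmas 4 and 5 and the bound $(\log_2n)^k\le(2k)^{O(k)}n$. ∎

## 3. Covering paths and cycles

Consider the path on $\{0,\dots,n\}$ and $m\ge1$ *players*. Player $j$ has a set $C_j$ of vertices. A player may take either an interval disjoint from $C_j$, possibly empty, or any single vertex. The *weight* of player $j$ is
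$$w_j=\sum_{\text{edges }e}|e\cap C_j|.$$

**Lemma 7.** If the players cannot cover all vertices of the path, then $\sum_jw_j\ge m^2$.

*Proof.* We use induction on $m$. Since no cover exists, $n\ge m$ and every $C_j$ is nonempty. This settles $m=1$.

If $m\ge2$, no $C_j$ is contained in $\{0\}$ or in $\{n\}$, since otherwise $j$ and one other player would cover the path. So every $w_j\ge2$, which settles $m=2$.

Let $m\ge3$, and put $y_j=\min(C_j\setminus\{0\})$. Call $j$ *blocked* if $0\in C_j$. Let $\beta_j=1$ if $j$ is blocked and $\beta_j=0$ otherwise. Let $\sigma(y,x)$ equal $2,1,0$ according as $y<x$, $y=x$, $y>x$. For $x\ge1$, let $w_j(x)$ be the weight of $j$ on the subpath $[0,x]$. Then
$$w_j(x)\ge\beta_j+\sigma(y_j,x),\qquad\sigma(x,y)+\sigma(y,x)=2.\tag{1}$$

We will partition the players into *teams* $T$ of size one or two. Each team gets a point $x_T\in[1,n]$ such that it can cover $[0,x_T-1]$. For distinct teams we will have
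$$\sum_{j\in T}w_j(x_{T'})+\sum_{j\in T'}w_j(x_T)\ge2|T||T'|.\tag{2}$$

*Ordinary teams.* An unblocked player $j$ forms a team alone, with $x_T=y_j$. Blocked players form pairs $T=\{g,h\}$, named so that $y_g\le y_h$, with $x_T=y_h$. Here $g$ takes vertex $0$ and $h$ takes $[1,y_h-1]$.

By (1), the sum $\sum_{j\in T}w_j(x)$ is at least $\sigma(x_T,x)$ for a single player and at least $2+2\sigma(x_T,x)$ for a pair. This gives (2) for any two ordinary teams.

*One special team.* If the number of blocked players is odd, we first set aside one special team and then form ordinary teams from the rest. Choose a player $e$ with $y_e$ minimum, blocked if possible.

- If $e$ is blocked, take $T=\{e\}$ and $x_T=1$. For every other team $T'$ we have $w_e(x_{T'})\ge2$. If $T'$ is a pair, its players contribute at least $2$ more. So (2) holds.

- If $e$ is unblocked, let $f$ be a blocked player with $y_f$ maximum. Take $T=\{e,f\}$ and $x_T=y_f$, with $e$ taking vertex $0$. Against a single player $u$, we have $w_e(y_u)\ge1$ and $w_f(y_u)+w_u(y_f)\ge3$. Against a pair $\{g,h\}$ we have $y_e<y_h$ and $y_g\le y_f$, so
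$$w_e(y_h)\ge2,\qquad w_g(y_f)\ge2,\qquad w_f(y_h)+w_h(y_f)\ge4.$$
So (2) holds again.

There are $\tau\ge2$ teams, because $m\ge3$. The players outside a team $T$ cannot cover $[x_T,n]$. By induction,
$$\sum_{j\notin T}w_j\ge(m-|T|)^2+\sum_{j\notin T}w_j(x_T).$$
Summing over the teams and using (2) gives
$$(\tau-1)\sum_jw_j\ge\sum_T\Big((m-|T|)^2+|T|(m-|T|)\Big)=(\tau-1)m^2.\qquad∎$$

**Lemma 8 (cycle lemma).** Let $d\ge2$, $N\ge3$ and $L\ge1$. Let $X_1,\dots,X_d\subseteq[1,LN-1]$ satisfy
$$\sum_j|X_j|<L\,\frac{d(d+1)}2-d.$$
Then $\mathbb Z_N=A_1\cup\dots\cup A_d$, where each $A_j$ either has at most one element or is the set of residues modulo $N$ of an interval contained in $[1,LN-1]\setminus X_j$.

*Proof.* Add $0$ to every $X_j$ and regard these sets as subsets of the cycle $\mathbb Z_{LN}$. With $B=d(d+1)/2$, we now have $\sum_j|X_j|<LB$. A cyclic interval avoiding $X_j$ is an ordinary interval of $[1,LN-1]$.

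Assume $X_1$ is smallest and write $|X_1|=cL$, so that $c<(d+1)/2$. The points of $X_1$ divide the edges of $\mathbb Z_{LN}$ into $cL$ arcs. If some arc has at least $N$ edges, its interior covers all residues but at most one. Then $A_2$ can cover that residue, and we are done. So assume that every arc has fewer than $N$ edges. In particular $c>1$.

For each arc, let $P$ be the path in the cycle $\mathbb Z_N$ formed by the edges outside the projection of the arc. The vertices of $P$ are exactly the residues missed by the interior of the arc. Each edge of $\mathbb Z_N$ lies in the projections of exactly $L$ arcs, and hence in a fraction $1-1/c$ of these paths.

Choose an arc uniformly at random. Then choose uniformly one of the $L$ lifts of its path $P$ to $\mathbb Z_{LN}$. Each edge of $\mathbb Z_{LN}$ lies in the chosen lift with probability $(1-1/c)/L$. Regard $2,\dots,d$ as players on the lift, with sets $X_2,\dots,X_d$. Their expected total weight is
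$$\frac{1-1/c}{L}\cdot2\sum_{j\ge2}|X_j|<2(B-c)\Big(1-\frac1c\Big)\le(d-1)^2.$$
For the last inequality, the function $(B-c)(1-1/c)=B+1-c-B/c$ increases for $c\le\sqrt B$. Also $(d+1)/2\le\sqrt B$, and the value at $c=(d+1)/2$ is $(d-1)^2/2$.

By Lemma 7, these $d-1$ players can cover some lift. Together with the interior of the corresponding arc, this gives the required cover. ∎

## 4. Creating a gap

Let $G$ be a graph on $[n]$ whose vertices are partitioned into nonempty sets $V_1,\dots,V_k$, where $k\ge2$. It is W[1]-hard to decide whether $G$ has a *multicolored clique*, that is, a clique with one vertex in each part [10].

Fix $d$ and put $q=8d$. The *code* of a vertex $v$ is
$$\hat v=(1,v,\dots,v^{q-1})\in\mathbb Z^q.$$
Any set of at most $q$ codes is linearly independent. Hence a vector has at most one representation as a combination of at most $4d$ codes with nonzero coefficients.

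For $a,b\in\mathbb Z^k$ let $J(a,b)=\{j:a_j\ne b_j\}$. Call $a,b$ *close* if $1\le|J(a,b)|\le2d$. A vector $g$ *fits* a close pair $(a,b)$ if
$$g=\sum_{j\in J(a,b)}(b_j-a_j)\,\hat y_j$$
for some pairwise adjacent vertices $y_j\in V_j$. These vertices are then unique. Note that $g$ fits $(a,b)$ exactly when $-g$ fits $(b,a)$.

If $x$ is a multicolored clique and $\alpha(a)=\sum_ja_j\hat x_j$, then $\alpha(b)-\alpha(a)$ fits every close pair $(a,b)$. The next lemma is a robust converse.

**Lemma 9 (line lemma).** Given $d,k,R$ and a rational $\delta>0$, one can compute an integer $H$ with the following property. Suppose $G$ has no multicolored clique. Let $D\subseteq[H]^k$ have density at least $\delta$, and let $\alpha_1,\dots,\alpha_s:D\to\mathbb Z^q$, where $1\le s\le d$. Then $D$ contains $R$ collinear, pairwise close points such that $\alpha_i(b)-\alpha_i(a)$ does not fit $(a,b)$ for any two of these points and any $i$.

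*Proof.* Asymptotic notation refers to $H\to\infty$ with $d,k,R,\delta$ fixed. All estimates are explicit and independent of $G$, $D$ and the $\alpha_i$, so a sufficient $H$ is computable. Put $\theta=H^{-1/5}$.

**Step 1: decoding along the axes.** Let $a\in D$, $i\in[s]$ and $y\in V_j$. Let $C(a,i,y)$ be the set of points $a'\in D$ that agree with $a$ outside coordinate $j$ and satisfy
$$\alpha_i(a')-\alpha_i(a)=(a_j'-a_j)\,\hat y.$$
Call $y$ *popular at $(a,i)$* if $|C(a,i,y)|\ge\theta H$.

Fix $i$ and a line parallel to axis $j$. On this line, two such sets with the same $y$ are equal or disjoint. Two with different $y$ share at most one point. By counting pairs of points, there are $O(\theta^{-2})$ such sets of size at least $\theta H$. Hence only $O(\theta^{-4})=o(H)$ points of the line have two popular vertices in $V_j$.

Discard these points, for all $i$, all $j$ and all lines. Popularity remains defined with respect to the original $D$. For a remaining point $a$ and each $i$, choose one vertex from every part, taking the popular one when it exists. Two of the chosen vertices are nonadjacent. Let $J(a)$ consist of the indices of their two parts, collected over all $i$. Then $2\le|J(a)|\le2d$.

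For large $H$, some set $D'\subseteq D$ of density at least $\rho=\delta2^{-k-1}$ in $[H]^k$ has a common value $J(a)=J$. It satisfies:

> $(*)$ For every $a\in D'$ and every $i$, each clique $(y_j)_{j\in J}$ with $y_j\in V_j$ contains a vertex that is not popular at $(a,i)$.

**Step 2: few pairs fit.** Call $(a,b)$ *fitting* if $a,b\in D'$, $J(a,b)=J$, and $\alpha_i(b)-\alpha_i(a)$ fits $(a,b)$ for some $i$. Choose $(a,b)$ uniformly among the pairs in $[H]^k$ that agree outside $J$. We claim that it is fitting with probability $o(1)$.

Fix $i$ and $j\in J$. Let $E$ be the set of fitting pairs $(a,b)$ that fit under $\alpha_i$ with a clique $y$ whose vertex $y_j$ is not popular at $(a,i)$. By $(*)$, it suffices to show that $\eta=\Pr[(a,b)\in E]$ is $o(1)$.

Obtain $a'$ from $a$ by resampling coordinate $j$. By Cauchy–Schwarz, both $(a,b)$ and $(a',b)$ lie in $E$ with probability at least $\eta^2$. When they do, let $y$ and $y'$ be their cliques. Then
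$$\alpha_i(a')-\alpha_i(a)=\sum_{l\in J}(b_l-a_l)\hat y_l-\sum_{l\in J}(b_l-a_l')\hat y_l'.$$

- If $y=y'$, then $a'\in C(a,i,y_j)$. Given $(a,b)\in E$, this has probability less than $\theta$.
- If $y_l\ne y_l'$ for some $l$, then $b_l-a_l$ is a coefficient in the unique representation of $\alpha_i(a')-\alpha_i(a)$ by at most $4d$ codes. Given $(a,a')$, this has probability at most $2d\cdot4d/H$.

Thus $\eta^2\le\theta+8d^2/H$, which proves the claim.

**Step 3: a random progression.** Put $\ell=\lceil4R/\rho\rceil$ and $h=\lfloor\rho H/(4d\ell)\rfloor$. Choose $a\in[H]^k$ uniformly. Independently choose $v$ with $v_j$ uniform in $[h]$ for $j\in J$, and $v_j=0$ otherwise. Consider the points $a+\tau v$ for $\tau=1,\dots,\ell$.

Each point lies in $D'$ with probability at least $\rho-2d\ell h/H\ge\rho/2$. So the expected number of these points in $D'$ is at least $2R$.

For $\tau<\tau'$, the map $(a,v)\mapsto(a+\tau v,a+\tau'v)$ is injective. By Step 2, this pair is fitting with probability at most $(H/h)^{|J|}\cdot o(1)=o(1)$.

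Hence, for some outcome, the number of points in $D'$ exceeds the number of fitting pairs among them by at least $R$. Delete one point from each fitting pair. Any two remaining points of $D'$ on the progression differ exactly on $J$, so they are as required. ∎

## 5. Proof of Theorem 2

### 5.1 The construction

Fix $d$ and $\varepsilon$. Choose $L$ so large that $r=Ld(d+1)/2-d$ satisfies $r\ge2$ and
$$\Big(\frac{d+1}2-\varepsilon\Big)\,d(L+1)\le r-1.\tag{3}$$
Put
$$\delta=\frac1{r^2\,2^r\,d\,(2d+1)^d}.$$
Let $R$ be such that every coloring of the triples of an $R$-set with $2^d$ colors has a monochromatic subset of size $d+2$. These constants depend only on $d$ and $\varepsilon$.

Given $G$ and $k$, take $H$ from Lemma 9. Put
$$A=[H]^k,\qquad\Gamma=\{0,\dots,kHn^q\}^q.$$
We order $\mathbb Q^q$, and hence $\Gamma$, lexicographically. This order is compatible with addition and with multiplication by positive scalars.

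A *variable* is a tuple $u=(u_1,\dots,u_r)\in A^r$. A *label* is an element of $\Gamma^r$, and labels are also ordered lexicographically. An assignment $\phi$ of labels to some of the variables is *admissible* if the following hold for all $t\in[r]$ and all $u,u',u''$ in its domain.

- **(A1)** If $u_t=u_t'$, then $\phi(u)_t=\phi(u')_t$.
- **(A2)** If $u_t'=\lambda u_t+(1-\lambda)u_t''$ with $0<\lambda<1$ and $u_t\ne u_t''$, then $\phi(u')_t=\lambda\phi(u)_t+(1-\lambda)\phi(u'')_t$.
- **(A3)** If $u_t,u_t'$ are close, then $\phi(u')_t-\phi(u)_t$ fits $(u_t,u_t')$.

**Candidates.** On each of the $d$ axes, every variable gets its own *track*. A track is a run of consecutive integer positions, labeled by $L+1$ successive copies of the ordered set $\Gamma^r$. Tracks on the same axis are disjoint. There is one candidate hyperplane at each position.

**Boxes.** For each axis $j$, choose a variable $u^j$ and an interval $I_j$ in its track on that axis. The interval may be empty. Geometrically, an empty interval is a side placed away from all candidates.

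Say that the side $I_j$ *catches* an assignment $\phi$ if the label $\phi(u^j)$ occurs in $I_j$. Include the box with sides $I_1,\dots,I_d$ if **every admissible assignment to $\{u^1,\dots,u^d\}$ is caught by some side**.

Set $K=d(L+1)|A|^r$, which is a computable function of $k$. Since $d,q,r,L$ are constants, exhaustive enumeration constructs the instance in time $f(k)n^{O(1)}$.

**Completeness.** Let $x$ be a multicolored clique. Define $\phi(u)_t=\sum_j(u_t)_j\hat x_j$. This assignment is admissible. In every track of $u$, choose the $L+1$ positions labeled $\phi(u)$. These $K$ hyperplanes stab all boxes.

### 5.2 Soundness

Suppose $G$ has no multicolored clique, but a set $X$ of at most $(\frac{d+1}2-\varepsilon)K$ candidates stabs all boxes. Call an interval in a track *free* if it contains no position of $X$. We will find free sides, one on each axis, that together catch every admissible assignment. They form an unstabbed box of the instance, which is a contradiction.

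A full copy of $\Gamma^r$ catches every assignment by itself. So $X$ has at least $L+1$ positions in every track.

**Step 1: choosing a scale.** Call a variable *cheap* if its $d$ tracks together contain fewer than $r$ positions of $X$. By (3) and Markov's inequality, at least a fraction $1/r$ of the variables are cheap.

For a cheap variable, let $n_t$ be the number of distinct length-$t$ prefixes among the labels of these positions. Then $1\le n_1\le\dots\le n_r<r$, so $n_t=n_{t+1}$ for some $t\in[r-1]$.

By averaging, we can fix $t$ and all entries of $u$ other than $u_{t+1}$ so that the following holds. Write $u(a)$ for the resulting variable with $u_{t+1}=a$. Then the set $D_0$ of those $a\in A$ for which $u(a)$ is cheap and has $n_t=n_{t+1}$ has density at least $1/r^2$.

From now on, *prefix* means prefix of length $t$. For each $a\in D_0$ and each prefix $\pi$, all positions of $X$ with prefix $\pi$ in the tracks of $u(a)$ have the same entry $t+1$. Call this entry $\alpha_\pi(a)\in\Gamma$, choosing it arbitrarily if there is no such position.

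We only use variables $u(a)$ with $a\in D_0$. By (A1), an admissible assignment gives all of them the same prefix. We write $z(a)$ for entry $t+1$ of the label assigned to $u(a)$.

A *$\pi$-block* is a maximal run of positions with prefix $\pi$ in a track. In a track of $u(a)$, the *head* of a $\pi$-block is the part where entry $t+1$ is less than $\alpha_\pi(a)$. Its *tail* is the part where that entry is greater. Heads and tails are free. Among assignments with prefix $\pi$, the head catches those with $z(a)<\alpha_\pi(a)$, and the tail catches those with $z(a)>\alpha_\pi(a)$.

**Step 2: applying the cycle lemma.** Fix $a\in D_0$. Number the blocks in each track of $u(a)$ by $0,2,4,\dots$, and regard the odd numbers as dummies between blocks. Put $N=2|\Gamma|^t$. Prefixes then correspond to the even residues modulo $N$.

Let $X_j$ be the set of numbers in $[1,LN-1]$ of the blocks on axis $j$ that meet $X$. Since $u(a)$ is cheap, Lemma 8 applies. Call the nonempty intervals in the resulting cover *gaps*.

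No $X_j$ contains an odd number. So we may regard odd singletons as gaps, and we may extend every gap so that both its ends are odd. Every residue not covered by a gap is then a prefix. It is covered by a singleton, so it has its own *spare axis*, which carries no gap.

Each gap gives a free side. This side consists of the blocks in the gap, the tail of the preceding block, and the head of the following block. Both neighboring blocks exist, because a track has $L+1$ copies of $\Gamma^r$.

**Step 3: making the covers agree.** Fix $a_0\in D_0$. Let $P$ be the set of prefixes of the positions of $X$ in the tracks of $u(a_0)$, so that $|P|<r$. Whenever an axis is unused below, give it an empty side for $u(a_0)$.

Suppose a prefix $\pi\notin P$ is missed by the gaps of $a$. On its spare axis we use a whole $\pi$-block of $u(a_0)$. This side is free and catches every assignment with prefix $\pi$.

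Let $\Pi(a)$ be the set of prefixes in $P$ missed by the gaps of $a$. If $\Pi(a)$ is empty, we already have an unstabbed box. So write $\Pi(a)=\{\pi_1<\dots<\pi_s\}$, where $1\le s\le d$.

Deleting these residues splits $\mathbb Z_N$ into $s$ nonempty arcs. Arc $i$ runs from $\pi_i+1$ to $\pi_{i+1}-1$, with indices modulo $s$. Say that an axis *serves* arc $i$ if it carries a gap whose residues lie in that arc, or if it is the spare axis of a prefix in that arc. Let $j^*$ be an axis whose gap covers $\pi_1+1$.

The *type* of $a$ records the set $\Pi(a)$, the axis $j^*$, and the role of each axis. An axis serves some arc $i$, is spare for some $\pi_i$, or is unused. There are at most $2^rd(2d+1)^d$ types. So some set $D\subseteq D_0$ of density at least $\delta$ in $A$ has a single type. Write $\alpha_i=\alpha_{\pi_i}$.

A gap covering $\pi_i+1$ must start there, and a gap covering $\pi_{i+1}-1$ must end there. We have therefore shown:

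> $(\dagger)$ For every $a\in D$ and every $i$, the cover for $a$ gives free sides on the axes serving arc $i$. They catch every admissible assignment whose prefix lies in arc $i$. They also catch those with prefix $\pi_i$ and $z(a)>\alpha_i(a)$, and those with prefix $\pi_{i+1}$ and $z(a)<\alpha_{i+1}(a)$.

All points of $D$ have the same type, so we may use a different $a$ for each arc.

**Step 4: three inequalities.** Apply Lemma 9 to $D$ and $\alpha_1,\dots,\alpha_s$ to obtain $R$ collinear points. For three of them with $a'=\lambda a+(1-\lambda)a''$ and $0<\lambda<1$, and for a function $g$ with values in $\mathbb Q^q$, put
$$\Delta g(a,a',a'')=\lambda g(a)+(1-\lambda)g(a'')-g(a').$$
Color each triple by the set of $i$ for which $\Delta\alpha_i\le0$. By the choice of $R$, there are points $c_0,\dots,c_{d+1}$, in order along the line, on which each $\Delta\alpha_i$ is always nonpositive or always nonnegative.

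By Lemma 9 and (A3), no admissible assignment satisfies
$$z(b)=\alpha_i(b)\quad\text{and}\quad z(b')=\alpha_i(b')\tag{4}$$
for distinct points $b,b'$ among these.

**Claim.** Let $i\in[s]$, and let $b,b'$ be distinct points of $\{c_1,\dots,c_d\}$. On the spare axis of $\pi_i$ there is a free side that catches every admissible assignment with prefix $\pi_i$ satisfying
$$z(b)\ge\alpha_i(b),\qquad z(b')\le\alpha_i(b').\tag{5}$$

*Proof.* Put $g=z-\alpha_i$. By (A2), $\Delta g=-\Delta\alpha_i$.

Suppose $\Delta\alpha_i\le0$. Choose $w\in\{c_0,c_{d+1}\}$ so that $b$ lies between $w$ and $b'$, and use the tail of a $\pi_i$-block of $u(w)$. An assignment that this side does not catch has $g(w)\le0$. By (5), all three terms of $\Delta g(w,b,b')$ are then nonpositive. Their sum is nonnegative, so they all vanish. This gives (4), which is impossible.

Suppose instead $\Delta\alpha_i\ge0$. Choose $w$ so that $b'$ lies between $b$ and $w$, and use the head. An uncaught assignment has $g(w)\ge0$. The three terms of $\Delta g(b,b',w)$ are nonnegative and their sum is nonpositive. Again this gives (4). ∎

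**Step 5: the unstabbed box.** There are two cases.

*Case $s\ge2$.* Apply $(\dagger)$ to arc $i$ with $a=c_i$, for each $i\in[s]$. An admissible assignment not caught by these sides has prefix $\pi_i$ for some $i$. It satisfies (5) with $b'=c_i$ and with $b$ the point used for the preceding arc. The Claim supplies a side on the spare axis of $\pi_i$ that catches it. Using all $s$ spare axes, we obtain an unstabbed box.

*Case $s=1$.* Name $c_1,c_2$ as $b,b'$ so that the gap of $b'$ on axis $j^*$ is at least as long as that of $b$. Both gaps start at residue $\pi_1+1$.

Suppose first that the gap of $b$ on axis $j^*$ does not cover the whole arc. Then, in the cover for $b$, the residue $\pi_1-1$ is covered by a gap on another axis. Use the side of $b'$ on axis $j^*$, and the sides from the cover for $b$ on the other axes serving the arc. The whole arc is still covered. An uncaught assignment has prefix $\pi_1$ and satisfies (5), so the Claim completes an unstabbed box.

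Suppose now that the gap of $b$ on axis $j^*$ covers the whole arc. Its side alone catches all admissible assignments except those with prefix $\pi_1$ and $z(b)=\alpha_1(b)$. Since (4) is impossible, it suffices to use the other axes to catch the assignments with prefix $\pi_1$ and $z(b')\ne\alpha_1(b')$.

- If $d\ge3$, use a head and a tail of $\pi_1$-blocks of $u(b')$ on two other axes.
- If $d=2$, consider the track of $u(b')$ on the other axis. It has $L+1$ blocks with prefix $\pi_1$ and $L$ stretches between consecutive such blocks. If all of these met $X$, the two tracks of $u(b')$ would contain at least $(2L+1)+(L+1)>r$ positions of $X$, contradicting cheapness. So one of them is free. If it is a block, use that block. If it is a stretch, use it together with the adjacent tail and head.

In every case the instance has an unstabbed box. This proves soundness.

### 5.3 The unrestricted version

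Replace each box that has an empty side by $dK+1$ copies. In each copy, place every empty side at a fresh integer coordinate, outside all tracks and used nowhere else. Then enlarge every side $[x,y]$ of every box to the real interval $[x-\frac13,y+\frac13]$. Completeness is unaffected.

Conversely, suppose at most $dK$ arbitrary axis-orthogonal hyperplanes stab the new boxes. Moving each to a nearest integer coordinate preserves this. For every replaced box, some copy has no hyperplane at any of its fresh coordinates. So the hyperplanes at track positions stab all the original boxes. Since $(\frac{d+1}2-\varepsilon)K\le dK$, the gap is preserved. This completes the proof of Theorem 2. ∎

## 6. A remaining question

Theorems 1 and 2 settle the approximation ratio in every dimension, but they do not determine the best dependence on $k$. It remains open whether Rectangle Stabbing has a $3/2$-approximation running in time $2^{\mathrm{poly}(k)}|I|^{O(1)}$.
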